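\documentclass[a4paper,abstracton,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{ctr}{}[section]
\newtheorem{theorem}[ctr]{Theorem}
\newtheorem{lemma}[ctr]{Lemma}
\newtheorem{corollary}[ctr]{Corollary}
\newtheorem{conjecture}[ctr]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}

\title{On asymmetric colourings of graphs with infinite motion: a short proof of a constant bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A colouring of the vertices of a graph is asymmetric if no non-trivial automorphism preserves it.
Lehner, Pil\'sniak, and Stawiski showed that $\mathcal O(\sqrt\Delta\log\Delta)$ colours suffice for such a colouring of a connected graph of maximal degree $\Delta$ in which every non-trivial automorphism moves infinitely many vertices.
Babai later reduced this to $2$ colours using the classification of finite simple groups.
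We give a short, self-contained proof that $5$ colours suffice, whatever the value of $\Delta$. It uses no group theory beyond the computation of one commutator.
\end{abstract}

\section{Introduction}

A vertex colouring of a graph, proper or not, is \emph{asymmetric} if every automorphism other than the identity sends some vertex to a vertex of a different colour. Such colourings go back to Babai's work on trees \cite{BAB}, and following Albertson and Collins \cite{AC} they are also known as \emph{distinguishing} colourings.

For connected infinite graphs of maximal degree $\Delta$, Imrich, Klav\v zar, and Trofimov \cite{imrich} showed that $\Delta$ colours are enough, and for $\Delta\geq 3$ the optimal bound is $\Delta-1$ \cite{LPS}. Far fewer are needed if the graph has \emph{infinite motion}, meaning that each of its non-trivial automorphisms moves infinitely many vertices. Work on such graphs has been guided by the following conjecture.

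\begin{conjecture}[Tucker \cite{tucker}]
\label{con:tucker}
Two colours suffice for an asymmetric colouring of any connected, locally finite graph with infinite motion.
\end{conjecture}

After the cases $\Delta\leq 3$ \cite{huening} and $\Delta\leq 5$ \cite{LPS} had been settled, Lehner, Pil\'sniak, and Stawiski \cite{source} obtained the sublinear bound
\begin{equation}
\label{eq:old}
1+\left(\tfrac52+\tfrac32\log_2\Delta\right)\lceil\sqrt\Delta\rceil=\mathcal O(\sqrt\Delta\log\Delta).
\end{equation}
Their proof controls orbit sizes through a nested sequence of partitions of each sphere. It uses the bound of Cameron, Solomon, and Turull \cite{subgroupchains} on subgroup chains in symmetric groups, which rests on the classification of finite simple groups; they also give an elementary substitute, which costs a further logarithmic factor. Babai \cite{babai-imc} then proved Conjecture~\ref{con:tucker} in full. He reduces the groups involved first to solvable groups, then to groups of bounded derived length, and finally to the trivial group. His argument depends on the classification through a theorem of Seress \cite{seress} on primitive groups. The extensions to locally compact groups \cite{lehner-lc} and to list colourings \cite{LWZ} build on Babai's theorem.

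In this note we prove from scratch that every connected, locally finite graph with infinite motion has an asymmetric colouring with $5$ colours. This implies \eqref{eq:old}, although it does not recover Babai's optimal value $2$. The key observation is that four colours on one sphere can force all remaining automorphisms to commute, on an earlier sphere, with a fixed non-trivial permutation. The cycles of this permutation can then be treated as single points, and induction does the rest.

Several ingredients have precedents. The plan of colouring later spheres in order to shrink the group induced on an earlier one is Babai's \cite{babai-imc}, and the way we use infinite motion appears in both \cite{source} and \cite{babai-imc}. Taking commutators with an element of minimal support is a classical device going back to Jordan and Bochert, see \cite[Section~3.3]{DM}. Encoding the colour of a block by a pattern on its points is standard for wreath products \cite{chan}; compare the asymmetric $3$-colourings of $2$-groups in \cite{BSS}. To our knowledge, Lemma~\ref{lem:commute} and its use in Corollary~\ref{cor:fix} are new. No result from the literature is needed in the proofs.

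\section{Definitions and auxiliary results}

Let a group $\Gamma$ act on a set $X$. We write $\Gamma_{(X)}$ for the subgroup of elements fixing every point of $X$. The \emph{support} of $\gamma\in\Gamma$ in $X$ is the set $\{x\in X\mid \gamma x\neq x\}$. We say that $\gamma$ \emph{preserves} a colouring $c$ of $X$ if $c(\gamma x)=c(x)$ for all $x\in X$, and we write $\Gamma_c$ for the subgroup of all such elements. If $X$ is finite, the \emph{cycles} of $\gamma$ on $X$ are the orbits of $\langle\gamma\rangle$, including those of size $1$.

\begin{lemma}
\label{lem:commute}
Let $\Gamma$ act on finite sets $A$ and $X$ with $\Gamma_{(X)}\subseteq\Gamma_{(A)}\neq\Gamma$. Then there are $\sigma\in\Gamma\setminus\Gamma_{(A)}$ and a colouring $c\colon X\to\{0,1,2,3\}$ such that
\[
\gamma\sigma a=\sigma\gamma a\qquad\text{for all }\gamma\in\Gamma_c\text{ and }a\in A.
\]
\end{lemma}

\begin{proof}
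Choose $\sigma\in\Gamma\setminus\Gamma_{(A)}$ whose support $Y$ in $X$ is as small as possible. Since $\Gamma_{(X)}\subseteq\Gamma_{(A)}$, there is some $y\in Y$, and $\sigma y$ is a different point of $Y$. Give colour $3$ to $y$, colour $2$ to $\sigma y$, colour $1$ to the rest of $Y$, and colour $0$ to $X\setminus Y$.

Every $\gamma\in\Gamma_c$ fixes $y$ and $\sigma y$, and maps $X\setminus Y$ to itself. Hence the commutator $\sigma^{-1}\gamma^{-1}\sigma\gamma$ fixes $y$ as well as every point of $X\setminus Y$. Its support in $X$ is thus smaller than $Y$, so by the choice of $\sigma$ it lies in $\Gamma_{(A)}$.
\end{proof}

\begin{corollary}
\label{cor:fix}
Let $\Gamma$ act on finite sets $A,X_1,\dots,X_r$, where $r\geq|A|$ and $\Gamma_{(X_i)}\subseteq\Gamma_{(A)}$ for every $i$. Then there are colourings $c\colon A\to\{0,1,2\}$ and $c_i\colon X_i\to\{0,1,2,3\}$ such that every element of $\Gamma$ preserving $c,c_1,\dots,c_r$ lies in $\Gamma_{(A)}$.
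\end{corollary}

\begin{proof}
We use induction on $|A|$. If $\Gamma$ acts trivially on $A$, give colour $0$ to every point. Otherwise, apply Lemma~\ref{lem:commute} to $A$ and $X_r$ to obtain $\sigma$ and $c_r$. Let $A'$ be the set of cycles of $\sigma$ on $A$, so that $|A'|<|A|$. The group $\Gamma'=\Gamma_{c_r}$ commutes with $\sigma$ on $A$ and therefore acts on $A'$. Moreover, $\Gamma'_{(X_i)}\subseteq\Gamma'_{(A)}\subseteq\Gamma'_{(A')}$. The induction hypothesis, applied to $\Gamma'$ and $A',X_1,\dots,X_{r-1}$, yields colourings $c',c_1,\dots,c_{r-1}$.

To define $c$, pick a point $a_C$ in each cycle $C\in A'$. Give $a_C$ the colour $c'(C)$, and give all other points of $C$ the colour $c'(C)+1$ modulo $3$. The set of colours on $C$ is then $\{j\}$ or $\{j,j+1\}$ with $j=c'(C)$, and this set determines $j$.

Suppose that $\gamma\in\Gamma$ preserves $c,c_1,\dots,c_r$. Then $\gamma\in\Gamma'$, and $\gamma$ preserves $c'$ by the previous paragraph. By the choice of $c',c_1,\dots,c_{r-1}$, it maps every cycle $C$ to itself. It fixes $a_C$, because no other point of $C$ has the same colour. Finally, $\gamma\sigma^m a_C=\sigma^m\gamma a_C=\sigma^m a_C$ for all $m$, so $\gamma$ fixes every point of $C$.
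\end{proof}

\section{Proof of the main result}

\begin{theorem}
\label{thm:main}
Every connected, locally finite graph $G$ with infinite motion has an asymmetric colouring with at most $5$ colours. In particular, if $G$ has finite maximal degree $\Delta$, then $\mathcal O(\sqrt\Delta\log\Delta)$ colours suffice.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $G$, fix $v_0\in V$, and let $\Gamma$ be the stabiliser of $v_0$ in $\Aut G$. Denote by $S_k$ and $B_k$ the sets of vertices at distance exactly $k$ and at most $k$ from $v_0$, respectively. These sets are finite and invariant under $\Gamma$.

\subsection{Fixing a ball by fixing a sphere}

We claim that
\begin{equation}
\label{eq:sphere}
\Gamma_{(S_k)}\subseteq\Gamma_{(B_k)}\qquad\text{for every }k.
\end{equation}
Given $\gamma\in\Gamma_{(S_k)}$, let $\gamma'$ be the permutation of $V$ which agrees with $\gamma$ on $B_k$ and is the identity elsewhere. Each edge lies inside $B_k$, where $\gamma'$ agrees with $\gamma$, or inside $S_k\cup(V\setminus B_k)$, where $\gamma'$ is the identity. So $\gamma'$ maps edges to edges, and likewise so does its inverse. Thus $\gamma'$ is an automorphism moving only finitely many vertices. By infinite motion it is the identity, which proves \eqref{eq:sphere}.

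\subsection{Constructing an asymmetric colouring}

Put $k_1=1$ and $k_{j+1}=k_j+|S_{k_j}|+1$. For each $j$, colour the spheres $S_k$ with $k_j\leq k<k_{j+1}$ by applying Corollary~\ref{cor:fix} to $\Gamma$ with
\[
A=S_{k_j},\qquad r=|A|,\qquad X_i=S_{k_j+i}\quad(1\leq i\leq r).
\]
The hypothesis $\Gamma_{(X_i)}\subseteq\Gamma_{(A)}$ holds by \eqref{eq:sphere}. In this way each vertex other than $v_0$ receives exactly one colour from $\{0,1,2,3\}$. Give $v_0$ colour $4$.

An automorphism preserving this colouring fixes $v_0$, and so it lies in $\Gamma$. For every $j$, it fixes $S_{k_j}$ pointwise by Corollary~\ref{cor:fix}, and hence $B_{k_j}$ pointwise by \eqref{eq:sphere}. These balls cover $V$, so the automorphism is the identity.
\end{proof}

For every $\Delta\geq2$ the expression in \eqref{eq:old} is at least $9$, so Theorem~\ref{thm:main} also implies the explicit bound of \cite{source}.

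\begin{thebibliography}{10}

\bibitem{AC}
M.~O. Albertson and K.~L. Collins.
\newblock Symmetry breaking in graphs.
\newblock {\em Electron. J. Comb.}, 3(1):R18, 1996.

\bibitem{BAB}
L.~Babai.
\newblock Asymmetric trees with two prescribed degrees.
\newblock {\em Acta Math. Acad. Sci. Hung.}, 29:193--200, 1977.

\bibitem{babai-imc}
L.~Babai.
\newblock Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed.
\newblock {\em J. Algebra}, 607:64--106, 2022.

\bibitem{BSS}
M.~Barbieri, L.~Sabatini, and P.~Spiga.
\newblock The base size of vertex-transitive cubic graphs.
\newblock {\em Preprint}, arXiv:2605.18293, 2026.

\bibitem{subgroupchains}
P.~J. Cameron, R.~Solomon, and A.~Turull.
\newblock Chains of subgroups in symmetric groups.
\newblock {\em J. Algebra}, 127(2):340--352, 1989.

\bibitem{chan}
M.~Chan.
\newblock The distinguishing number of the direct product and wreath product action.
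\newblock {\em J. Algebr. Comb.}, 24:331--345, 2006.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer.
\newblock {\em Permutation Groups}.
\newblock Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{huening}
S.~H\"uning, W.~Imrich, J.~Kloas, H.~Schreiber, and T.~W. Tucker.
\newblock Distinguishing graphs of maximum valence $3$.
\newblock {\em Electron. J. Comb.}, 26(4):P4.36, 2019.

\bibitem{imrich}
W.~Imrich, S.~Klav\v zar, and V.~Trofimov.
\newblock Distinguishing infinite graphs.
\newblock {\em Electron. J. Comb.}, 14(1):R36, 2007.

\bibitem{lehner-lc}
F.~Lehner.
\newblock Asymmetric colouring of locally compact permutation groups.
\newblock arXiv:2208.08844, 2022.

\bibitem{LPS}
F.~Lehner, M.~Pil\'sniak, and M.~Stawiski.
\newblock Distinguishing infinite graphs with bounded degrees.
\newblock arXiv:1810.03932, 2018.

\bibitem{source}
F.~Lehner, M.~Pil\'sniak, and M.~Stawiski.
\newblock On asymmetric colourings of graphs with bounded degrees and infinite motion.
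\newblock arXiv:1912.02560, 2019.

\bibitem{LWZ}
H.~Lei, Y.~Wang, and Y.~Zhao.
\newblock Colorings breaking prescribed families of graph automorphisms.
\newblock {\em Preprint}, arXiv:2611.02762, 2026.

\bibitem{seress}
\'A.~Seress.
\newblock Primitive groups with no regular orbits on the set of subsets.
\newblock {\em Bull. London Math. Soc.}, 29:697--704, 1997.

\bibitem{tucker}
T.~W. Tucker.
\newblock Distinguishing maps.
\newblock {\em Electron. J. Comb.}, 18(1):P50, 2011.

\end{thebibliography}

\end{document}
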